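\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\lcm}{\operatorname{lcm}}
\title{Effective and ineffective results on tiling boxes with bricks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cB$ be a set of $d$-dimensional integer bricks with sides at most $M$. Two classical theorems describe the boxes that $\cB$ tiles: a large enough box can be tiled whenever it passes certain divisibility tests, and every tileable box is assembled from finitely many ``prime'' boxes. We show that in the first theorem sides of length $M^{d+1+o(1)}$ are large enough, however many bricks there are. We then determine the dimensions in which the second theorem can be made effective. The prime boxes can be computed when $d\leqslant 3$, and in the plane their longest possible side is $M^{\Theta(\log M)}$. When $d\geqslant 4$ their size has no computable bound.
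\end{abstract}
\maketitle

\section{Introduction}

We identify $N=(N_1,\dots,N_d)\in\Z_{>0}^d$ with the \emph{box}
\[
[0,N_1)\times\cdots\times[0,N_d)\subset\Z^d .
\]
Fix an integer $M\geqslant 2$ and a non-empty set $\cB\subset\{1,\dots,M\}^d$ of boxes, called \emph{bricks}. A subset of $\Z^d$ is \emph{tileable} if it is a disjoint union of translates of bricks. (To allow rotations, one puts the rotated bricks into $\cB$.) When $d=1$ the tileable boxes form the additive semigroup generated by $\cB$, which contains every large multiple of $\gcd(\cB)$. In higher dimensions there is again a description of the large tileable boxes, and again a finite set of generators. Our concern is how far these two facts can be made quantitative.

\subsection*{Large boxes}
Let $q=(q_1,\dots,q_d)$ be a tuple of prime powers. A box $N$ \emph{avoids} $q$ if $q_i\nmid N_i$ for every $i$. We call $N$ \emph{admissible} if every tuple avoided by $N$ is avoided by some brick. De Bruijn's argument with roots of unity \cite{dB} shows that tileable boxes are admissible. Katona and Sz\'asz \cite{KS} and Barnes \cite{Ba} proved the converse for boxes whose sides all exceed some threshold; see also \cite{Re2}.

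Barnes's method gives no explicit threshold, as is pointed out in \cite{RA}. The threshold of Katona and Sz\'asz is a power of $M$ whose exponent grows exponentially with the number of bricks. Arguments that cut the box into slabs, such as the one in the appendix to \cite{CT}, involve the least common multiple of the sides of the bricks, which may be exponential in $M$. Much better bounds, in terms of Frobenius numbers, were found by Ram\'irez Alfons\'in and Labrousse \cite{RA,LR} under coprimality hypotheses on the bricks. We give a bound which needs no hypothesis and is polynomial in $M$ for each $d$.

\begin{Theorem}[A polynomial threshold]\label{thm:large}
An admissible box is tileable provided that each of its sides is at least
\[
K_d(M):=4(d+1)\big(M\lfloor\log_2 2M\rfloor\big)^{d+1}.
\]
\end{Theorem}

The exponent $d+1$ is best possible when $d=1$. For $d\geqslant 2$ we know only that it cannot be lowered below $2$; see Section \ref{sec:line}.

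\subsection*{Prime boxes}
A tileable box is \emph{prime} if no hyperplane cuts it into two tileable boxes. Every tileable box, including those too thin for Theorem \ref{thm:large}, is obtained from prime boxes by repeatedly gluing two boxes along a common face. The finite basis theorem of Klarner and G\"obel \cite{KG} and de Bruijn and Klarner \cite{dBK} (see also \cite{Re1}) says that each $\cB$ has finitely many prime boxes. We may therefore define
\[
P_d(M):=\max\big\{\|N\|_\infty: N \text{ is prime for some } \cB\subset\{1,\dots,M\}^d\big\}.
\]
The proofs of the finite basis theorem rest on finiteness principles of the same kind as Dickson's lemma, and they give no bound on $P_d(M)$. Whether a bound can be given turns out to depend on the dimension.

\begin{Theorem}[Effectivity of the finite basis theorem]\label{thm:basis}
If $d\leqslant 3$ then there is an algorithm that lists the prime boxes of a given $\cB$, and so $P_d$ is computable. If $d\geqslant 4$ then $P_d$ is not bounded above by any computable function.
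\end{Theorem}

In the plane we can say how large the prime boxes get.

\begin{Theorem}[Prime boxes, planar case]\label{thm:plane}
There are absolute constants $c,C>0$ such that, for all large $M$,
\[
M^{c\log M}\leqslant P_2(M)\leqslant M^{C\log M}.
\]
\end{Theorem}

The negative half of Theorem \ref{thm:basis} comes from the following result.

\begin{Theorem}[An undecidable problem about bricks]\label{thm:undec}
No algorithm decides, given a finite set of four-dimensional bricks and positive integers $H,H'$, whether $(N_1,N_2,H,H')$ is tileable for some odd $N_1$ and $N_2$.
\end{Theorem}

The closest earlier result that we know of is Yang's theorem \cite{Ya} that one cannot decide whether a set of polyominoes tiles some rectangle. Polyominoes can be given notches that dictate their neighbours. A brick can always be surrounded by copies of itself, so we use parity instead, together with Slofstra's theorem on solution groups \cite{Sl}.

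Sections \ref{sec:line} and \ref{sec:prep} contain remarks on dimension one and some standard lemmas. Theorem \ref{thm:large} is proved in Section \ref{sec:large}. In Section \ref{sec:slab} we treat boxes with one short side and deduce the first half of Theorem \ref{thm:basis}; the same ideas give Theorem \ref{thm:plane} in Section \ref{sec:plane}. Section \ref{sec:four} deals with $d\geqslant4$, and relies only on Lemma \ref{lem:rigid} and the remark on padding in Section \ref{sec:line}.

\section{The line, and the true exponent}\label{sec:line}

When $d=1$ the following well-known estimate is all that we need.

\begin{Lemma}\label{lem:frob}
Let $a_1,\dots,a_k\in\{1,\dots,B\}$ have greatest common divisor $g$. Every multiple of $g$ that is at least $B^2$ is a non-negative integer combination of the $a_i$.
\end{Lemma}

\begin{proof}
The set of residues modulo $a_1$ of sums of at most $t$ of the $a_i$ (repetitions allowed) grows with $t$ until it contains every multiple of $g$. So each such residue is attained by a sum smaller than $B^2$. Now add a multiple of $a_1$.
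\end{proof}

We may \emph{pad} a set of bricks by giving every brick a further side of length $1$. A box is tiled by the padded bricks exactly when its slices are tiled by the original ones. The new prime boxes are therefore the padded old ones, and $P_{d+1}(M)\geqslant P_d(M)$.

For $M\geqslant3$, pad the one-dimensional bricks $M-1$ and $M$ up to dimension $d$. Every box is then admissible, but no box with $N_1=M^2-3M+1$ is tileable. Hence the optimal exponent in Theorem \ref{thm:large} lies between $2$ and $d+1$. We would be interested to know whether it equals $2$ in the plane.

\section{Preparatory lemmas}\label{sec:prep}

\begin{Lemma}[De Bruijn's condition]\label{lem:nec}
Every tileable box is admissible.
\end{Lemma}

\begin{proof}
Given $q$, let $\zeta_i$ be a primitive $q_i$th root of unity, and give $x\in\Z^d$ the weight $\prod_i\zeta_i^{x_i}$. A translate of a box has non-zero total weight exactly when that box avoids $q$. If the whole box has non-zero weight then so does one of its tiles.
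\end{proof}

The next lemma is a case of the argument of Eisenbrand and Shmonin \cite{ES}.

\begin{Lemma}[Sparse sums]\label{lem:sparse}
If $\lambda$ is a non-negative integer combination of some positive integers, then it is such a combination of at most $\log_2(\lambda+1)$ of them.
\end{Lemma}

\begin{proof}
Take the lexicographically largest vector of coefficients. Distinct subsets of the integers used have distinct sums, since otherwise exchanging one subset for the other, in the appropriate direction, would increase the vector. These sums all lie in $[0,\lambda]$.
\end{proof}

\begin{Lemma}[Rigid sums]\label{lem:rigid}
Let $\eta_j=2^\nu+2^j$ for $0\leqslant j<\nu$, and let $X\subset\{0,\dots,\nu-1\}$. If $\sum_j n_j\eta_j=\sum_{j\in X}\eta_j$ with each $n_j\in\Z_{\geqslant0}$, then $(n_j)$ is the indicator vector of $X$.
\end{Lemma}

\begin{proof}
By adding the missing $\eta_j$ to both sides we may assume that $X=\{0,\dots,\nu-1\}$. The right-hand side is then $(\nu+1)2^\nu-1$, so $\sum n_j\leqslant\nu$. Also $\sum n_j2^j\equiv-1\pmod{2^\nu}$, so this number has at least $\nu$ ones in binary. A sum of at most $\nu$ powers of $2$ has this property only if it consists of $\nu$ distinct powers.
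\end{proof}

\section{Large boxes: proof of Theorem \ref{thm:large}}\label{sec:large}

Admissibility will let us cut $N$ into a grid of blocks, each a multiple of one brick, provided that the blocks may have huge or negative sides. We keep only the congruence information in this formal dissection: each block determines a periodic tiling of $\Z^d$, and neighbouring blocks determine tilings with a common vertex. We then assign these tilings to regions of the actual box in such a way that at most $d+1$ of them meet near any point. They can then be patched together at scale $M^{d+1}$.

Throughout this section $\omega:=\lfloor\log_2M\rfloor$ and $s:=\omega(\omega+1)^d$.

\begin{Lemma}[A formal dissection]\label{lem:formal}
Let $N$ be admissible. There are integers $t_{i,0},\dots,t_{i,s}$ for $1\leqslant i\leqslant d$, with $t_{i,0}=0$ and $t_{i,s}=N_i$, and a brick $b^\kappa$ for each $\kappa\in\{1,\dots,s\}^d$, such that
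\begin{equation}\label{eq:formal}
t_{i,\kappa_i}\equiv t_{i,\kappa_i-1}\pmod{b^\kappa_i}\quad\text{for all } \kappa \text{ and } i.
\end{equation}
\end{Lemma}

\begin{proof}
For $b\in\cB$ let $D_i(b)$ be the set of primes $p$ with $v_p(b_i)>v_p(N_i)$, so that $|D_i(b)|\leqslant\omega$. Put
\[
f_b(X_1,\dots,X_d)=\prod_{i=1}^d\prod_{p\in D_i(b)}(X_i-p).
\]
Given primes $p_1,\dots,p_d$, apply admissibility with $q_i=p_i^{v_{p_i}(N_i)+1}$. This shows that some $f_b$ is non-zero at $(p_1,\dots,p_d)$. The $f_b$ span a space of dimension at most $(\omega+1)^d$, so we may always take $b$ from a fixed subset $\cB'\subset\cB$ of size at most $(\omega+1)^d$.

For each $i$ choose primes $p_{i,1},\dots,p_{i,s}$ that include every element of $\bigcup_{b\in\cB'}D_i(b)$, and let
\[
L_{i,k}=\lcm\{b_i: b\in\cB',\ p_{i,k}\notin D_i(b)\}.
\]
For every prime $p$ there is a $k$ with $v_p(L_{i,k})\leqslant v_p(N_i)$: take $k$ with $p_{i,k}=p$ if there is one, and any $k$ otherwise. Hence $\gcd_kL_{i,k}$ divides $N_i$, and we can write $N_i=\sum_kn_{i,k}L_{i,k}$ with $n_{i,k}\in\Z$. Let the $t_{i,k}$ be the partial sums, and choose $b^\kappa\in\cB'$ with $f_{b^\kappa}(p_{1,\kappa_1},\dots,p_{d,\kappa_d})\neq0$. Then $b_i^\kappa$ divides $L_{i,\kappa_i}$, which gives \eqref{eq:formal}.
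\end{proof}

The regions come from the standard covering by $d+1$ shifted grids, familiar from dimension theory.

\begin{Lemma}[Choosing the regions]\label{lem:regions}
Let $r\in\Z_{>0}$, and suppose that $N_i\geqslant(d+1)rs$ for all $i$. There is a map $\kappa$ from the box $N$ to $\{1,\dots,s\}^d$ such that:
\begin{enumerate}[(i)]
\item on any set of $\ell^\infty$-diameter at most $r$ the map $\kappa$ takes at most $d+1$ values, and any two of them differ by at most $1$ in each coordinate;
\item $\kappa_i(x)=1$ if $x_i<r$, and $\kappa_i(x)=s$ if $x_i\geqslant N_i-r$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Given $x$, put $y_i=\lfloor x_i/r\rfloor$, and choose a residue $j(x)$ modulo $d+1$ that is not the residue of any of $y_1,\dots,y_d$. Let $c_i(x)$ be the integer in $[y_i-d,y_i-1]$ congruent to $j(x)$, and define
\[
\kappa_i(x)=\min\Big(s,\ 2+\Big\lfloor\frac{c_i(x)}{d+1}\Big\rfloor\Big).
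\]
If $\|x-x'\|_\infty\leqslant r$ then $|y_i-y_i'|\leqslant1$, so $|c_i(x)-c_i(x')|\leqslant d$. If also $j(x)=j(x')$ then this forces $c_i(x)=c_i(x')$ for all $i$. These two facts give (i). For (ii), note that $-d\leqslant c_i(x)\leqslant-1$ when $x_i<r$, and that $c_i(x)\geqslant(d+1)(s-1)$ when $x_i\geqslant N_i-r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
Let $m=M^{d+1}$ and $r=4m$. As $K_d(M)\geqslant(d+1)rs$, both lemmas apply. Let $\cT_\kappa$ be the grid tiling of $\Z^d$ by translates of $b^\kappa$ that has $(t_{1,\kappa_1},\dots,t_{d,\kappa_d})$ as a vertex.

For $x$ in the box, let $\Lambda(x)$ be the set of values that $\kappa$ takes within distance $2m$ of $x$. By Lemma \ref{lem:regions}(i), for each $i$ there is $k_i\in\{0,\dots,s\}$ such that $\kappa_i\in\{k_i,k_i+1\}$ for all $\kappa\in\Lambda(x)$. By Lemma \ref{lem:regions}(ii) we may take $k_i=0$ if $x_i<m$, and $k_i=s$ if $x_i\geqslant N_i-m$. Since $|\Lambda(x)|\leqslant d+1$, we have
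\[
\ell_i:=\lcm\{b_i^\kappa:\kappa\in\Lambda(x)\}\leqslant m .
\]
Let $R_x=\prod_i[z_i,z_i+\ell_i)$, where $z_i$ is determined by the conditions $z_i\equiv t_{i,k_i}\pmod{\ell_i}$ and $x\in R_x$.

By \eqref{eq:formal}, $R_x$ is a union of tiles of $\cT_\kappa$ for every $\kappa\in\Lambda(x)$. Moreover $R_x$ lies inside the box. Indeed, in direction $i$ this is clear if $m\leqslant x_i<N_i-m$. In the other two cases it holds because $z_i\equiv0$ or $z_i\equiv N_i\pmod{\ell_i}$ respectively.

Order the points of the box arbitrarily. The sets
\[
R_x\setminus\bigcup_{x'<x}R_{x'}
\]
partition the box. If $R_{x'}$ meets $R_x$ then $\|x-x'\|_\infty\leqslant2m$, so $\kappa(x)\in\Lambda(x')$, and $R_{x'}$ is a union of tiles of $\cT_{\kappa(x)}$. Thus the displayed set is itself a union of tiles of $\cT_{\kappa(x)}$, and the box is tileable.
\end{proof}

\begin{Corollary}\label{cor:split}
Let $K=K_d(M)$ and $L=\lcm(1,\dots,M)$. An admissible box with all sides at least $K$, and some side at least $2K+L$, can be cut into two tileable boxes.
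\end{Corollary}

\begin{proof}
Suppose that $N_1\geqslant2K+L$. Write $N_1=n+(N_1-n)$, where $n$ is the multiple of $L$ in $[K,K+L)$. By Theorem \ref{thm:large} it suffices to show that both parts are admissible, so suppose that one of them avoids $q$. If $q_1\leqslant M$ then $q_1\mid n$, so the part in question is the second one, and $N$ also avoids $q$. If $q_1>M$ then $q_1$ divides no side of any brick. In that case we find a brick avoiding $q$ by applying the admissibility of $N$ with $q_1$ replaced by a prime not dividing $N_1$.
\end{proof}

\section{Boxes with one short side}\label{sec:slab}

We now call the last side of a box its \emph{height}, and the box formed by the other sides its \emph{base}. Fix a height $h$. An integer $\lambda\in[0,h]$ is a \emph{level} if both $\lambda$ and $h-\lambda$ are non-negative integer combinations of heights of bricks. In any tiling of a box of height $h$, the top and the bottom of every brick lie at levels.

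\begin{Definition}[Connecting sets]
A set $\cA\subset\cB$ is \emph{connecting} if there are distinct levels $0=\lambda_0,\lambda_1,\dots,\lambda_k=h$ such that each $|\lambda_t-\lambda_{t-1}|$ is the height of a brick in $\cA$.
\end{Definition}

\noindent The sequence may go down as well as up. Since its terms are distinct, $k\leqslant h$.

\begin{Lemma}\label{lem:connect}
Suppose that a box of height $h$ is tileable and that its base avoids $q=(q_1,\dots,q_{d-1})$. Then the set $\cA$ of bricks whose bases avoid $q$ is connecting.
\end{Lemma}

\begin{proof}
Let $\phi:\Z\to\{0,1\}$ be the indicator function of the levels that can be reached from $0$, through levels, by steps up or down whose sizes are heights of bricks in $\cA$. With $\zeta_i$ as in Lemma \ref{lem:nec}, give $x$ the weight
\[
\big(\phi(x_d)-\phi(x_d+1)\big)\prod_{i<d}\zeta_i^{x_i}.
\]
Every brick in the tiling has total weight zero. For bricks in $\cA$ the first factor sums to zero, and for the other bricks the second does. The base of the whole box has non-zero weight, so $\phi(h)=\phi(0)=1$.
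\end{proof}

For the converse we build solids with one overhang, and move the overhang from level to level. Given finite sets $F,G\subset\Z^{d-1}$, we say that $(F,G)$ is \emph{$\lambda$-good} if
\[
\big(F\times[0,\lambda)\big)\cup\big(G\times[\lambda,h)\big)
\]
is tileable. Thus $(F,\emptyset)$ is always $0$-good, and $(F,G)$ is $h$-good exactly when $F\times[0,h)$ is tileable. A $\lambda$-good pair stays $\lambda$-good if we adjoin to $F$ a disjoint set $E$ with $E\times[0,\lambda)$ tileable, and likewise for $G$.

\begin{Lemma}[Moving the overhang]\label{lem:move}
Let $(F,G)$ be $\lambda$-good, let $\lambda'\in[0,h]$, and let $b$ be a brick of height $|\lambda'-\lambda|$. Suppose that $G\subset F$ if $\lambda'>\lambda$, and that $F\subset G$ if $\lambda'<\lambda$. If the base of $b$ tiles the difference of $F$ and $G$, then $(F,G)$ is $\lambda'$-good.
\end{Lemma}

\begin{proof}
Add one layer of copies of $b$, filling $(F\setminus G)\times[\lambda,\lambda')$ or $(G\setminus F)\times[\lambda',\lambda)$.
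\end{proof}

\begin{Lemma}[Tiling slabs]\label{lem:slab}
Let $d=3$ and let $\cA$ be connecting. Put $u_i=\lcm\{b_i:b\in\cA\}$ and $L=\lcm(1,\dots,M)$. Then $(u_1+j_1L,\,u_2+j_2L,\,h)$ is tileable whenever $j_1,j_2\geqslant4h$.
\end{Lemma}

\begin{proof}
Let $F_0\subset F_1\subset\cdots$ and $\emptyset=G_0\subset G_1\subset\cdots$ be finite unions of cells of the grid with vertex set $u_1\Z\times u_2\Z$. Suppose that for all $j$ we have $F_j\subset G_{j+1}$ and $G_j\subset F_{j+1}$, and that $F_{j+1}\setminus F_j$ and $G_{j+1}\setminus G_j$ are disjoint unions of $L\times L$ squares. We claim that
\begin{equation}\label{eq:claim}
F_j\times[0,h)\text{ is tileable for all } j\geqslant h.
\end{equation}
For any level $\lambda$, the sets $[0,L)^2\times[0,\lambda)$ and $[0,L)^2\times[\lambda,h)$ are tileable. So we may increase either index in a $\lambda$-good pair $(F_a,G_{a'})$. We show by induction on $t$ that there is a $\lambda_t$-good pair with $a,a'\leqslant t$, starting from $(F_0,G_0)$. If $\lambda_{t+1}>\lambda_t$ we increase $a$ to $t+1$, and otherwise we increase $a'$ to $t+1$. Lemma \ref{lem:move} then applies, because the base of any brick in $\cA$ tiles a cell of the grid. Taking $t=k\leqslant h$ gives \eqref{eq:claim}.

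Note that $u_1$ and $u_2$ divide $L$. First take $F_j=[0,u_1+jL)\times[0,L)$ and $G_j=[0,jL)\times[0,L)$. By \eqref{eq:claim} and symmetry,
\begin{equation}\label{eq:strips}
(u_1+jL,\,L,\,h)\text{ and }(L,\,u_2+jL,\,h)\text{ are tileable for all } j\geqslant h.
\end{equation}

Next, the complement of $F_0:=[0,u_1)\times[0,u_2)$ is partitioned, like a pinwheel, into the four quadrants
\[
[u_1,\infty)\times[0,\infty),\quad(-\infty,u_1)\times[u_2,\infty),\quad(-\infty,0)\times(-\infty,u_2),\quad[0,\infty)\times(-\infty,0).
\]
Let $F_j$ consist of $F_0$ and the $jL\times jL$ square in the corner of each quadrant, and let $G_j=[-jL,jL)^2$. These sets meet the conditions above, so $F_h\times[0,h)$ is tileable.

Consider the rectangle $[-2hL,u_1+2hL)\times[-2hL,u_2+2hL)$ with $F_h$ removed. In each of the first and third quadrants there remain two rectangles, of sizes $hL\times(u_2+hL)$ and $hL\times(u_2+2hL)$. In each of the other two there remain rectangles of sizes $(u_1+hL)\times hL$ and $(u_1+2hL)\times hL$. By \eqref{eq:strips} all of these are bases of tileable boxes of height $h$. This proves the case $j_1=j_2=4h$, and attaching further boxes from \eqref{eq:strips} gives the rest.
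\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:basis} for $d\leqslant3$]
By padding we may take $d=3$. It suffices to compute a bound for the sides of the prime boxes, since each candidate can then be tested by exhaustive search. Lemma \ref{lem:nec} and Corollary \ref{cor:split} bound the prime boxes whose sides are all at least $K_3(M)$. After permuting coordinates, we may therefore restrict attention to boxes of a fixed height $h<K_3(M)$.

Let $\cC$ be the set of rectangles $(u_1+j_1L,\,u_2+j_2L)$, where $j_1,j_2\in\{4h,4h+1\}$ and $\cA$ runs over the connecting sets. We can compute $\cC$, and by Lemma \ref{lem:slab} any rectangle tiled by $\cC$ is the base of a tileable box of height $h$.

Conversely, the base of any tileable box of height $h$ is admissible for $\cC$. To see this, suppose that it avoids $(q_1,q_2)$. Lemma \ref{lem:connect} gives a connecting set with $q_i\nmid u_i$ for $i=1,2$. Then $q_i$ cannot divide both $u_i+4hL$ and $u_i+(4h+1)L$, so some member of $\cC$ avoids $(q_1,q_2)$.

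Corollary \ref{cor:split}, applied to $\cC$, now bounds the prime boxes of height $h$ whose other two sides both exceed a computable number. This leaves boxes with one of finitely many two-dimensional cross-sections. Fix one, and let $S$ be the semigroup of lengths for which the box is tileable. Sweep along the box, recording the set of cells occupied by bricks that protrude beyond the current position. This gives an explicit finite automaton recognising $S$ in unary, and hence one recognising $S\setminus(S+S)$. The latter set is finite, because $S$ is finitely generated, so we can list it. It contains the length of every prime box with the given cross-section.
\end{proof}

\section{Prime boxes in the plane: proof of Theorem \ref{thm:plane}}\label{sec:plane}

We call the first side of a rectangle its \emph{width}.

\begin{proof}[Proof of the upper bound]
Let $(n,h)$ be prime, and put $K=K_2(M)=M^{O(1)}$. By symmetry it is enough to bound $n$.

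Suppose first that $h\geqslant K$. For each prime $p$ let $g_p$ be the greatest common divisor of the widths of the bricks $b$ with $v_p(b_2)\leqslant v_p(h)$. Such bricks exist because $(n,h)$ is admissible. A box $(n',h)$ is admissible exactly when $g:=\lcm_pg_p$ divides $n'$. For any fixed brick $b$ we have $g_p\mid b_1$ unless $p\mid b_2$, and so $g\leqslant M^{1+\log_2M}$. If $n\geqslant2K+g$, cut the box at a multiple of $g$ in $[K,K+g)$. Both parts are tileable by Theorem \ref{thm:large}, a contradiction.

Now suppose that $h<K$. For each level $\lambda$, represent $\lambda$ and $h-\lambda$ by heights of bricks as in Lemma \ref{lem:sparse}, and let $W_\lambda$ be the least common multiple of the widths of the bricks used. Then $W_\lambda\leqslant M^{O(\log M)}$, and both $[0,W_\lambda)\times[0,\lambda)$ and $[0,W_\lambda)\times[\lambda,h)$ are tileable.

We claim that for each prime power $q\nmid n$ there is a tileable box $(a,h)$ with $q\nmid a$ and $a\leqslant B$, where $B=M^{O(\log M)}$ does not depend on $q$. The greatest common divisor of these widths $a$ then divides $n$. If $n\geqslant B^2+B$, Lemma \ref{lem:frob} would allow us to cut the box into tileable parts of widths $a$ and $n-a$. So the claim finishes the proof.

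If $q>M$ we take $a=W_0$. If $q\leqslant M$ then Lemma \ref{lem:connect} gives levels $\lambda_0,\dots,\lambda_k$, where the $t$th step is made by a brick of width $w_t$ with $q\nmid w_t$. Put
\[
u=\lcm_t w_t,\qquad L_t=qW_{\lambda_t},\qquad m_t=L_{t-1}L_tw_t .
\]
For each $t$ we construct a $\lambda_t$-good pair $([0,a),[0,a'))$ with $a\equiv u$ and $a'\equiv0\pmod{L_t}$. For $t=0$ we take $a<L_0$ and $a'=0$.

To pass from $t-1$ to $t$, add multiples of $L_{t-1}$ to $a$ and $a'$ until the two congruences hold modulo $m_t$. Then add a multiple of $m_t$ to one of them to obtain the inclusion required in Lemma \ref{lem:move}. The pair is still $\lambda_{t-1}$-good, and $\max(a,a')$ need grow by at most $2m_t$. As $w_t\mid a-a'$, the pair is also $\lambda_t$-good.

At the end $(a,h)$ is tileable and $a\equiv u\not\equiv0\pmod q$. Since $k\leqslant h<K$, we have $a\leqslant L_0+2\sum_tm_t\leqslant M^{O(\log M)}$.
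\end{proof}

\begin{proof}[Proof of the lower bound]
Let $M$ be large and $\nu=\lfloor\frac12\log_2M\rfloor$. Take $\eta_j$ as in Lemma \ref{lem:rigid}, and put $\delta=\sum_{j\geqslant2}\eta_j$ and $h=\eta_0+\eta_1+\delta\leqslant M$. Choose distinct primes $p_2,\dots,p_{\nu-1}\in(M/4,M/2]$, with product $\Pi$. Our bricks are
\begin{gather*}
D_0=(1,\eta_0),\qquad D_1=(2,\eta_1),\qquad D_j=(2p_j,\eta_j)\ \text{ for } 2\leqslant j<\nu,\\
E=(1,\eta_0+\delta),\qquad E'=(1,\eta_0+\eta_1).
\end{gather*}

The box $(2\Pi+1,h)$ is tileable. Place $E$ at the bottom of the first column and $D_1$ at the top of the first two columns. Fill the last $2\Pi$ columns up to height $\delta$ with one row of each $D_j$, $j\geqslant2$. Finish with $D_0$ in the second column and $E'$ in each later column.

Let $n$ be the least odd number for which $(n,h)$ is tileable. By Lemma \ref{lem:rigid}, the bricks meeting any column form one of the lists
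\[
(E,D_1),\qquad(D_0,D_1,D_2,\dots,D_{\nu-1}),\qquad(E',D_2,\dots,D_{\nu-1}).
\]
Since $n$ is odd, some column misses $D_1$. The number of columns of the last two kinds is therefore positive, and it is divisible by every $p_j$. Hence $n\geqslant\Pi\geqslant(M/4)^{\nu-2}$.

It remains to check that $(n,h)$ is prime. A vertical cut would contradict the minimality of $n$. By Lemma \ref{lem:rigid}, a horizontal cut would give tileable boxes whose heights are the sums of the $\eta_j$ over two complementary non-empty sets. Let $X$ be the set that does not contain $0$, and pick $j\in X$. Every column of the corresponding box meets exactly one copy of $D_j$, again by Lemma \ref{lem:rigid}. This is impossible, since $D_j$ has even width and $n$ is odd.
\end{proof}

\section{Solution groups and dimension four}\label{sec:four}

Consider a finite system of linear equations $\sum_{v\in V_i}y_v=\beta_i$ over $\F_2$, where the $V_i$ are non-empty sets with union $\{1,\dots,n\}$ and $n\geqslant1$. Its \emph{solution group} $\Gamma$, introduced in \cite{CLS}, has generators $x_1,\dots,x_n,J$ and the following relations: each generator has square $1$; $J$ is central; $x_u$ and $x_v$ commute whenever $u$ and $v$ lie in a common $V_i$; and
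\[
\prod_{v\in V_i}x_v=J^{\beta_i}\quad\text{for each } i.
\]

\begin{Theorem}[Slofstra \cite{Sl}]\label{thm:slofstra}
No algorithm decides, given such a system, whether $J=1$ in its solution group.
\end{Theorem}

\noindent Our conventions on the $V_i$ lose nothing. An empty equation is either vacuous or says that $J=1$, and a variable that occurs in no equation can be deleted.

\subsection{Labelled grids}
Let $e_0,\dots,e_n$ be the standard basis of $\F_2^{n+1}$, and put $\rho_i=\beta_ie_0+\sum_{v\in V_i}e_v$. A list of vectors is \emph{legal} if, for some $i$, they are all supported on $V_i\cup\{0\}$ and their sum is $e_0$ or $e_0+\rho_i$.

The $N_1\times N_2$ \emph{grid} is the graph whose vertices are the cells of an $N_1\times N_2$ rectangle, two cells being joined when they share a side. A labelling of its edges by vectors of $\F_2^{n+1}$ is \emph{legal} if the labels at each vertex form a legal list.

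One direction of the next lemma is a boundary word argument in the manner of Conway and Lagarias \cite{CL}. The other draws on the grid a planar picture of the kind used in \cite{Sl}.

\begin{Lemma}\label{lem:grid}
Some grid with $N_1$ and $N_2$ odd has a legal labelling if and only if $J=1$ in $\Gamma$.
\end{Lemma}

\begin{proof}
Take a legal labelling, and write $x_0=J$. If two cells are joined by an edge labelled $\xi$, write the element $\prod_vx_v^{\xi_v}$ on their common side. The factors commute, so this element is well defined and is its own inverse. Write $1$ on each side that lies on the boundary of the rectangle. By legality, the four elements around any cell commute and have product $J$.

When two rectangles are glued along a side, that side is read once in each direction, so its contributions cancel. As $J$ is central, induction shows that the product around any rectangle of $k$ cells is $J^k$. Therefore $J^{N_1N_2}=1$, and $J=1$ if $N_1N_2$ is odd.

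Conversely, suppose that $J=1$. By a \emph{relator} we mean a word $x_vx_v$, or a word $x_ux_vx_ux_v$ with $u,v$ in a common $V_i$, or a word $\prod_{v\in V_i}x_v$. The first two kinds have \emph{charge} $0$, and the last has charge $\beta_i$. The generators are involutions, so the presentation of $\Gamma$ is also a monoid presentation. Hence there is a sequence of moves, each inserting or deleting a relator, that leads from the empty word to itself and has odd total charge.

Give each move its own row of the grid, in order. Give each inserted letter its own column, in such a way that every word in the sequence reads from left to right. (At each insertion, put the new columns immediately after the column of the preceding letter, or at the far left if there is none.) Add spare rows and columns to make $N_1$ and $N_2$ odd.

In the column of a letter $x_v$, put the label $e_v$ on the vertical edges between the rows of its insertion and its deletion. Suppose that a move involves the letters $x_{v_1},\dots,x_{v_k}$, in columns $c_1<\dots<c_k$. In its row, put the label $e_{v_1}+\dots+e_{v_a}$ on the horizontal edges between columns $c_a$ and $c_{a+1}$, for $1\leqslant a<k$, and give the vertex in column $c_k$ the charge of the move. All other labels and charges are zero.

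The letters of a move are consecutive in the current word, so no other letter of that word has its column between $c_1$ and $c_k$. It follows that the labels at each vertex are supported on a single $V_i$. They sum to zero, except at the last vertex of a move of the third kind, where they sum to $\sum_{v\in V_i}e_v$ and the charge is $\beta_i$.

Both the number of vertices and the total charge are odd, so the number of vertices of charge $0$ is even. Join these vertices in pairs by paths, and add $e_0$ to the labels along each path. The resulting labelling is legal.
\end{proof}

\subsection{The bricks}
A \emph{port} is a pair $(v,c)$ with $0\leqslant v\leqslant n$ and $c\in\{1,2,3,4\}$. Number the ports $0,\dots,\nu-1$, where $\nu=4(n+1)$, and take $\eta_j$ as in Lemma \ref{lem:rigid}. Let $S_1,\dots,S_r$ be all the sets $S$ of ports for which the list $(e_v)_{(v,c)\in S}$ is legal. Put
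\[
U=2r+2,\qquad H=\eta_0+\dots+\eta_{\nu-1},\qquad H'=12U+1.
\]
We use the following four-dimensional bricks, where $1\leqslant\sigma\leqslant r$:
\[
\begin{array}{lll}
\text{\emph{links}} & (2,\,1,\,\eta_j,\,2U) & \text{for each port } j=(v,c) \text{ with } c\in\{1,2\},\\
 & (1,\,2,\,\eta_j,\,2U) & \text{for each port } j=(v,c) \text{ with } c\in\{3,4\};\\
\text{\emph{caps}} & (1,\,1,\,\eta_j,\,3U+2\sigma) & \text{for each } j\in S_\sigma;\\
\text{\emph{blanks}} & (1,\,1,\,\eta_j,\,5U+2\sigma) & \text{for each } j\notin S_\sigma;\\
\text{\emph{lids}} & (1,\,1,\,H,\,7U+1-2\sigma). &
\end{array}
\]

\begin{Lemma}\label{lem:bricks}
The box $(N_1,N_2,H,H')$ is tileable if and only if the $N_1\times N_2$ grid has a legal labelling.
\end{Lemma}

\begin{proof}
Take a tiling, and fix a cell of the grid. The bricks over this cell tile the $H\times H'$ rectangle in the last two coordinates, whose sides we call width and height. The lids are the only pieces of odd height, and their heights exceed $H'/2$. They also have full width, so there is exactly one lid. Let $\sigma$ be its index.

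In any column of the rectangle the remaining pieces have total height $5U+2\sigma$. This is less than $6U$ and is not a multiple of $U$, so the column contains exactly one piece that is a cap or a blank. Reducing modulo $U$ shows that this piece has index $\sigma$. Hence the column contains either a blank and no link, or a cap and one link.

The caps and blanks therefore have total width $H$, and by Lemma \ref{lem:rigid} each cap and blank of index $\sigma$ occurs once. The links have the same total width as the caps, namely $\sum_{j\in S_\sigma}\eta_j$. By Lemma \ref{lem:rigid} again, the links over our cell are exactly those in $S_\sigma$, each occurring once.

Every link lies over the two ends of an edge of the grid. Label each edge by the sum of the $e_v$ over its links $(v,c)$. By what we have shown, this labelling is legal.

Conversely, take a legal labelling. Colour the horizontal edges in each row alternately $1$ and $2$, and the vertical edges in each column alternately $3$ and $4$. The edges at any cell then have different colours. To each cell attach the set of ports $(v,c)$ such that $v$ lies in the support of the label on its edge of colour $c$. By legality this set is some $S_\sigma$.

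Tile the $H\times H'$ rectangle over that cell as follows. Put the lid of index $\sigma$ at the top, and divide the rest into vertical strips of widths $\eta_0,\dots,\eta_{\nu-1}$, in this order. Fill strip $j$ with a blank if $j\notin S_\sigma$. If $j\in S_\sigma$, fill it with half of link $j$ at the bottom and a cap above. The position of link $j$ does not depend on $\sigma$, so the halves at the two ends of each edge fit together.
\end{proof}

Theorem \ref{thm:undec} follows from Theorem \ref{thm:slofstra} and Lemmas \ref{lem:grid} and \ref{lem:bricks}.

\begin{proof}[Proof of Theorem \ref{thm:basis} for $d\geqslant4$]
As $P_d\geqslant P_4$ we may take $d=4$. If $P_4$ had a computable upper bound, we could list the prime boxes of any $\cB$ by exhaustive search. We show that this contradicts Theorem \ref{thm:undec}.

Call a box \emph{odd} if $N_1$ and $N_2$ are odd, and let $\mathcal O$ be the set of pairs $(N_3,N_4)$ that occur in tileable odd boxes. Any two tileable odd boxes can be given the same $N_1$ and $N_2$, by passing to odd multiples. So $\mathcal O$ is closed under gluing two rectangles along a common side.

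Now take a tileable odd box that is not prime. A cut in direction $1$ or $2$ leaves a smaller tileable odd box with the same $(N_3,N_4)$, while a cut in direction $3$ or $4$ leaves two smaller tileable odd boxes. By induction on the volume, $\mathcal O$ is exactly the set of rectangles that can be obtained by repeated gluing from the pairs $(N_3,N_4)$ of the odd prime boxes. Given the list of prime boxes, a finite search would therefore decide whether $(H,H')\in\mathcal O$.
\end{proof}

\end{document}
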